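# Data Consistency under Network Partitions: Causal Consistency Is the Exact Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which consistency models can be provided by a replicated key-value store that stays available during network partitions and whose connected replicas converge. They are exactly the models that allow every causally consistent behaviour. The theorem covers every model of atomic, last-writer-wins transactions that is closed under renaming and under discarding keys, and it treats implementations as black boxes. Earlier optimality theorems concern reads that return all concurrent writes, or models drawn from a fixed grammar. We also determine how much convergence is needed: causal consistency is optimal if and only if convergence is promised to infinitely many disjoint groups of replicas. Any causal behaviour with $n$ transactions can be forced using $3n^3$ replicas, and some two-client behaviours need $\Omega(n^{1/4})$.

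## 1 Introduction

Geo-replicated databases often commit transactions without contacting other replicas, so that they remain available when the network fails. The CAP theorem [7] shows that such databases cannot be linearisable. Systems such as COPS [10] show that they can be causally consistent. It is widely believed that nothing stronger is possible. This matters whenever a new consistency model is proposed: if it excludes even one causal anomaly, must its implementations coordinate?

We summarise the existing answers here and return to them in §7. Mahajan, Alvisi and Dahlin [11] and Attiya, Ellen and Morrison [2] prove that variants of causal consistency cannot be strengthened when a read returns *all* the latest concurrent writes. Ordinary stores return *one* value. They choose which concurrent write wins, and may use this choice to hide anomalies. Attiya, Enea and Román-Calvo [3] do treat single-valued reads. They characterise the available models among those expressible in a grammar of visibility formulas, which leaves open whether a stronger available model exists outside that grammar.

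We settle the question in the setting of Xiong, Cerone, Raad and Gardner [16]. There, a consistency model is a set of multi-version key-value stores (kv-stores), built from atomic transactions under the last-writer-wins policy. We prove that such a model has an available, convergent implementation if and only if it contains every causally consistent kv-store (Theorem 3.5). The model need only be closed under renaming and under discarding keys. The implementation may be nondeterministic, use perfect clocks, inspect the code of transactions and exchange arbitrary messages. The core of the proof is that every such implementation exhibits *every* causal behaviour on some set of keys (§4). We also obtain optimality for stores that offer only single-key reads and writes.

We then show that the hypothesis on convergence is exact (§5). If finitely many replicas meet every group that is required to converge, a strictly stronger model is available. Moreover, for each fixed number of replicas, a new conflict-resolution rule prevents a causal anomaly involving only two clients, while every group still converges. Thus the common belief is true of models that are implemented at every scale, and false at any one scale. We give applications in §6.

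## 2 Overview

**Example.** Client $A$ runs a transaction $a_1$ that updates key $k_1$, and then a transaction $a_2$ that updates $k_2$. Client $B$ runs a transaction $b$ that updates both keys. All three read initial values, so an update is lost on each key. Later, a reader finds the value of $b$ in $k_1$ and the value of $a_2$ in $k_2$. The store has therefore ordered the transactions as $a_1<b<a_2$, and *each* client has lost an update.

Causal consistency allows this outcome. A partition forces updates to be lost, but it does not decide whose. A store in which $A$ wins all its conflicts with $B$ never produces the outcome when these two clients run alone. So we cannot force an anomaly just by replaying it.

**Forcing the Order.** Start two copies of the example, on disjoint keys and clients. The store must order their first transactions, say $a_1<a_1'$, and an auxiliary key reveals its choice. Abandon the second copy, and let $b$ in the first copy see $a_1'$. Then $a_1<a_1'<b$, although $b$ has not seen $a_1$. One copy has paid for one step of the desired order. With $n$ copies we can order $n$ transactions.

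**Forcing the Views.** A transaction must see some transactions and miss others. Connecting two replicas lets information flow both ways, so we use couriers. A courier is a fresh group of replicas that meets the sender, then meets the receiver, and is never used again. Auxiliary keys record what each transaction has and has not seen.

## 3 Operational Model

### 3.1 Runs and Key-Value Stores

Fix countably infinite sets of clients, keys and values. Every key initially holds $v_0$, and $1$ denotes a fixed value different from $v_0$. The *fingerprint* of a transaction records the values it reads from its snapshot and the values it finally writes. Fingerprints are finite, and transactions with an empty fingerprint are ignored.

**Definition 3.1 (Runs).** A *run* is a finite, totally ordered set of transactions. Each transaction $t$ has a client, a fingerprint and a *view* $V(t)$, which is a set of transactions preceding $t$. A read of $k$ by $t$ returns the value of the last writer of $k$ in $V(t)$, or $v_0$ if there is none. The transactions of one client, in order, form its *session*.

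A run is *causal* if each $V(t)$ contains the earlier transactions in the session of $t$, and $s\in V(t)$ implies $V(s)\subseteq V(t)$.

Runs are the abstract executions of [6, 16]. The kv-store $\mathcal K(\rho)$ of a run $\rho$ maps each key to a list of versions: the initial version, followed by one version for each writer, in order. A version records its value, writer and readers. The *history* of a run gives the sequence of fingerprints in each session. It is what clients observe, and it is determined by the kv-store.

Let $\mathsf{RA}$ (read atomic) be the set of kv-stores of runs. Let $\mathsf{CC}$ (causal consistency) be the set of kv-stores of causal runs. Xiong et al. [16] characterise both sets operationally, but we use only these definitions.

The *projection* $\mathcal K|_X$ discards all accesses to keys outside $X$. Two kv-stores are *isomorphic* if they differ by a renaming of keys, clients and transactions that preserves sessions and their order.

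**Definition 3.2 (Consistency Models).** A *consistency model* is a subset of $\mathsf{RA}$ closed under isomorphism and projection.

Closure under projection says that an application keeps its guarantees when other keys are also in use. Both $\mathsf{RA}$ and $\mathsf{CC}$ have this property, as one sees by restricting a run and its views. Smaller models are stronger.

### 3.2 Available and Convergent Stores

Each client has its own replica, and we identify the two. An impossibility result in this setting also applies to systems in which clients may share or change replicas.

**Definition 3.3 (Available Stores).** An *available store* assigns a nondeterministic state machine to each replica. A replica takes three kinds of step:

- a *transaction*, in which it receives a loop-free program and runs it on a snapshot (a map from keys to values) of its own choice;
- the *delivery* of a message;
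- an internal *tick*.

In each step the replica learns the current time, changes state and may send finitely many messages. Each kind of step is enabled in every state, for every input and time. An *execution* is a sequence of steps at increasing times, unbounded if the sequence is infinite. Each delivery consumes a distinct message sent earlier to that replica.

A run *explains* a finite execution if they have the same history. The store *implements* $M$ if every finite execution is explained by a run $\rho$ with $\mathcal K(\rho)\in M$.

The *past* of a step is the least set of steps that contains it and is closed under taking earlier steps of the same replica and the sending steps of delivered messages [9]. The past of a step is itself an execution.

Some liveness requirement is needed, since otherwise replicas need never communicate. A finite group $G$ of replicas is *isolated* during a sequence of steps if only members of $G$ take steps and only messages sent by members of $G$ are delivered. An infinite continuation of a finite execution is *quiet for $G$* if:

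- $G$ is isolated and no transaction writes;
- every member of $G$ ticks infinitely often;
- every message between members of $G$, whenever sent, is eventually delivered.

**Definition 3.4 (Convergence).** A group $G$ *converges* if the following holds for every finite execution $e$. Suppose key $k$ is written exactly once in $e$, with a value $v\ne v_0$, and some member of $G$ has written or read $v$ at $k$. Then, in every continuation quiet for $G$, all but finitely many reads of $k$ return $v$.

Let $\mathcal Q$ be a nonempty family of finite, nonempty sets of replicas, called *quorums*. A store is *$\mathcal Q$-convergent* if every finite group containing a quorum converges.

This requirement is weak: it says nothing about conflicting writes. When the quorums are the singletons, every partition must converge. Other choices describe stores that make progress only in the presence of a server, or of a majority of servers.

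**Theorem 3.5 (Main Theorem).**

1. Suppose $\mathcal Q$ has infinitely many pairwise disjoint members. A consistency model $M$ is implemented by an available, $\mathcal Q$-convergent store if and only if $\mathsf{CC}\subseteq M$.
2. Otherwise, some consistency model $M\subsetneq\mathsf{CC}$ is implemented by such a store.

## 4 Consistency Models: What Every Store Allows

We prove a quantitative statement, which also applies to stores with finitely many replicas.

**Theorem 4.1 (Forcing).** Let $\rho$ be a causal run with $n\ge1$ transactions. Let $S$ be an available store with $3n^3$ pairwise disjoint quorums, such that $Q\cup\{p\}$ converges for each of these quorums $Q$ and each replica $p$. Assume one of the following.

- **(A)** $S$ implements $\mathsf{RA}$.
- **(B)** $S$ implements $\mathsf{CC}$, but is required to accept only single-key reads, single-key writes, and the transactions of $\rho$ with their keys renamed.

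Then there are a finite execution $e$ and a set of keys $X$ such that $\mathcal K(\rho')|_X$ is isomorphic to $\mathcal K(\rho)$ for every run $\rho'$ explaining $e$. In case (B), $\rho'$ ranges over causal runs.

Throughout this section, explanations are taken to be causal in case (B).

### 4.1 Controlling Views

**Lemma 4.2.** If the past of a transaction step contains no write to $k$, then a read of $k$ in that step returns $v_0$.

*Proof.* The past is an execution, so it has an explanation. In that explanation $k$ has no writer. ∎

**Lemma 4.3 (Waiting).** Let $G$ converge and let $q\in G$. Let $Y$ be a finite set of keys, each written exactly once so far, with value $1$. Suppose that, for each key in $Y$, some member of $G$ has written or read this value. Let $T$ be a program that reads every key in $Y$ and stops unless all these reads return $1$. Then there is a finite continuation, with $G$ isolated, whose only transactions are submissions of $T$ by $q$, and which ends with the first submission that passes this test.

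*Proof.* Isolate $G$, and fairly schedule ticks, deliveries and submissions of $T$ by $q$. If no submission passes, the continuation is quiet for $G$. Some key in $Y$ is then read infinitely often with a value other than $1$, contradicting convergence. ∎

We build an execution as a sequence of *visits*. A visit $x$ is specified by:

- a client;
- a *payload*, consisting of some reads followed by some writes of given values;
- optionally, one further write, called its *ballot*;
- a set $P(x)$ of earlier visits, called its *prerequisites*.

Each visit will be a prerequisite at most $n$ times. Let $\prec$ be the least transitive relation such that $y\prec x$ whenever $y\in P(x)$ or $y$ is an earlier visit by the same client.

Each visit $x$ owns two fresh keys, $\mathit{open}(x)$ and $\mathit{close}(x)$. Its *script* is:

1. Read $\mathit{close}(y)$ for every $y\in P(x)$.
2. Write $1$ to $\mathit{open}(x)$.
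3. Perform the payload.
4. Write the ballot, if there is one.
5. Write $1$ to $\mathit{close}(x)$.
6. Read $\mathit{open}(y)$ for every earlier visit $y$.

In case (A), the script is one transaction, which stops after line 1 unless all those reads return $1$. In case (B), line 1 is omitted, the payload is one transaction, and every other access is a separate transaction. We write $\hat x$ for the transaction that performs the payload.

Each client that makes visits is taken from a quorum that is used for nothing else. A visit $x$ by client $q$ is carried out in three phases.

- **Unload.** For each $y\in P(x)$, take a courier $H$ that was loaded for $y$ and has not been used since. Isolate $H\cup\{q\}$, and let $q$ read $\mathit{close}(y)$ until it obtains $1$.
- **Execute.** In case (A), isolate $q$ together with a fresh quorum, and submit the script until it passes line 1. In case (B), run the script once.
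- **Load.** Repeat $n$ times: take a fresh quorum $H$, isolate $H\cup\{q\}$, and let a member of $H$ read $\mathit{close}(x)$ until it obtains $1$. Then $H$ is a *courier* loaded for $x$.

Every wait terminates by Lemma 4.3. When unloading, a member of $H$ has read the value. When executing, $q$ has read all the required values. When loading, $q$ has written the value.

**Lemma 4.4 (Visits).** Consider any explanation, with views $V'$, of an execution built from visits.

1. If $y\in P(x)$, then every transaction performing lines 2–5 of $y$ belongs to $V'(\hat x)$.
2. If $y$ is earlier than $x$ and $y\not\prec x$, then $\hat y\notin V'(\hat x)$.

*Proof.* (1) In case (A), $\hat x$ reads $1$ from $\mathit{close}(y)$, whose only writer is $\hat y$. In case (B), an earlier transaction in the session of $\hat x$ reads $1$ from $\mathit{close}(y)$, and so sees the transaction performing line 5 of $y$. Since the explanation is causal, $\hat x$ sees that transaction and all its session predecessors.

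(2) Three kinds of replica take part in the phases of $x$. The client of $x$ has previously acted only in its own visits. A courier being unloaded has previously acted only in a visit in $P(x)$. All other participants are fresh. Only messages sent by participants are delivered. By induction, the past of every step of $x$ consists of steps of $x$ and of visits $y'\prec x$.

The write to $\mathit{open}(y)$ is therefore not in the past of line 6 of $x$. By Lemma 4.2, that read of $\mathit{open}(y)$ returns $v_0$. Suppose $\hat y\in V'(\hat x)$. Then the view of this read contains the only writer of $\mathit{open}(y)$: directly in case (A), and by causality in case (B). The read would return $1$, a contradiction. ∎

### 4.2 Controlling the Order

*Proof of Theorem 4.1.* Let $t_1<\dots<t_n$ be the transactions of $\rho$, with views $V$. Prepare $n$ copies of $\rho$, using pairwise disjoint keys and clients. Choose distinct values $u_1,\dots,u_n$ other than $v_0$, and fresh keys $z_1,\dots,z_{n-1}$.

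*Construction.* Initially all copies are *alive*. There are $n$ rounds. In round $r$, each live copy $j$ makes a visit $x_r^j$:

- Its client and payload are those of $t_r$ in copy $j$. The payload reads the corresponding keys and writes the prescribed values, whatever the reads return.
- If $r<n$, its ballot writes $u_j$ to $z_r$.
- Its prerequisites are the visits $x_i^j$ with $t_i\in V(t_r)$ and, if $r>1$, the *winner* $w_{r-1}$ of the previous round.

If $r<n$, the round ends with a visit by a fresh client, the *judge*. Its prerequisites are all the visits $x_r^j$ of this round, and its payload reads $z_r$. By Lemma 4.4(1), it sees all the ballots, so it obtains $u_j$ for some live copy $j$. We put $w_r=x_r^j$, and copy $j$ ceases to be alive.

Round $r$ has $n-r+1$ live copies. The total number of visits is $n(n+1)/2+n-1\le n^2$. A visit $x_r^j$ is a prerequisite of at most one judge and at most $n-r$ other visits. These lie in the next round if it is the winner, and in its own copy otherwise. So $n$ couriers per visit suffice. Each visit uses at most $n+2$ fresh quorums, including one for its client, and $n^2(n+2)\le3n^3$.

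Let $e$ be the resulting execution. Exactly one copy reaches round $n$. Write $x_1,\dots,x_n$ for its visits and $X$ for its copies of the keys of $\rho$. Let $\rho'$ be any explanation of $e$, with order $<'$ and views $V'$.

*The order is correct.* Let $r<n$. The judge of round $r$ sees every ballot on $z_r$ and returns the value of the ballot of $w_r$. That ballot is therefore the last of them in $<'$. Hence
$$\hat x_r\ \le'\ \mathrm{ballot}(x_r)\ <'\ \mathrm{ballot}(w_r)\ <'\ \hat x_{r+1}.$$
The first relation is equality in case (A) and session order in case (B). The last follows from Lemma 4.4(1), since $w_r\in P(x_{r+1})$. Thus $\hat x_1<'\dots<'\hat x_n$.

*The views are correct.* We claim that $\hat x_i\in V'(\hat x_r)$ if and only if $t_i\in V(t_r)$. Both are false for $i\ge r$, by the order just established. Let $i<r$. If $t_i\in V(t_r)$, then Lemma 4.4(1) applies.

Conversely, let $\hat x_i\in V'(\hat x_r)$. By Lemma 4.4(2), $x_i\prec x_r$. Consider a path of generating edges of $\prec$ from $x_i$ to $x_r$. An edge that leaves a copy either starts at a winner or ends at a judge. The surviving copy contains no winner, and no edge starts at a judge. So the path stays in the surviving copy. Each of its edges corresponds to membership of a view of $\rho$, because those views include session order. By transitivity, $t_i\in V(t_r)$.

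*Conclusion.* The only transactions of $e$ that access $X$ are $\hat x_1,\dots,\hat x_n$. Up to renaming, they have the same sessions, order and mutual views as $t_1,\dots,t_n$. On $X$ they read the corresponding keys and write the same values. They therefore read the corresponding versions, and $\mathcal K(\rho')|_X$ is isomorphic to $\mathcal K(\rho)$. ∎

*Proof of Theorem 3.5(1), "only if".* Suppose $S$ implements $M$, and let $\rho$ be a nonempty causal run. Take $e$ and $X$ from Theorem 4.1(A). Some explanation $\rho'$ of $e$ has $\mathcal K(\rho')\in M$. Closure under projection and isomorphism gives $\mathcal K(\rho)\in M$. For the empty run, use the empty execution. ∎

In the same way, case (B) shows that no model strictly stronger than causal consistency is available for single-key operations alone.

## 5 Consistency Models: What Some Store Prevents

### 5.1 A Gossip Protocol

We use the standard combination of logical timestamps [9] and log exchange [15]. Fix a set $Z$ of *relays*. Two replicas are *neighbours* if at least one of them is a relay.

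Each replica keeps a growing log of transactions, with their fingerprints, views and *stamps*. A new transaction takes the current log as its view. For each key, its snapshot holds the value of the logged writer with the greatest stamp, or $v_0$ if there is none. The transaction is then stamped and added to the log. At its $j$-th tick, a replica sends its log to its neighbours among the first $j$ replicas, in a fixed enumeration. A delivered log is merged by union.

Stamps must be totally ordered, distinct, and greater than the stamps in the view. The pair $(|V(t)|,\text{client of }t)$, ordered lexicographically, meets these conditions.

**Lemma 5.1.** With any such stamps, the protocol is available and implements $\mathsf{CC}$. Every finite group containing a relay converges, and in a quiet continuation its members eventually have identical snapshots.

*Proof.* No step waits. By induction, a log contains all transactions of its replica and the view of each of its members. Sorting the transactions by stamp therefore gives a causal run that explains the execution. In a quiet continuation, every member's log reaches the relay, and a later log of the relay reaches every member. From then on, all logs in the group contain the same writing transactions. ∎

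Taking every replica as a relay proves the "if" direction of Theorem 3.5(1).

### 5.2 Finitely Many Disjoint Quorums

A kv-store *exhibits* $\mathcal K$ if one of its projections has the history of $\mathcal K$, up to renaming keys and clients. For $\mathcal K\in\mathsf{CC}$, let $\mathsf{CC}_{\neg\mathcal K}$ be the set of kv-stores in $\mathsf{CC}$ that do not exhibit $\mathcal K$. This is a consistency model. It is strictly stronger than $\mathsf{CC}$ in a way that clients can observe.

*Proof of Theorem 3.5(2).* Choose pairwise disjoint quorums until no more can be added. This process stops, by hypothesis. Their union $Z$ is finite and meets every quorum. By Lemma 5.1, the protocol with relays $Z$ is $\mathcal Q$-convergent.

Let $m=|Z|$, and define the *$(m+1)$-way fork* $\mathcal F$ on $2m+2$ distinct clients. For $0\le i\le m$, writer $i$ writes $1$ to key $k_i$. Reader $i$ reads $1$ from $k_i$, and then reads $v_0$ from every other $k_j$. Each access is a separate transaction. Letting reader $i$ see only itself and writer $i$ shows that $\mathcal F\in\mathsf{CC}$.

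Suppose the run given by Lemma 5.1 exhibits $\mathcal F$. Let $s_i$ be the transaction that writes $k_i$, and let $r_i$ be the read of $k_i$ by reader $i$. At some moment, some relay has a log $L_i$ with $s_i\in L_i\subseteq V(r_i)$. Indeed, either reader $i$ is a relay, or it received $s_i$ in the log of a relay.

Two indices $i\ne j$ use the same relay. Its log only grows, so we may assume $L_i\subseteq L_j$. Then $s_i\in V(r_j)$, and the later read of $k_i$ by reader $j$ returns $1$. This is a contradiction. Hence the protocol implements $\mathsf{CC}_{\neg\mathcal F}$. ∎

### 5.3 Finitely Many Replicas

The fork uses more clients than there are relays. One might hope that anomalies with few clients can always be forced with few replicas. We show that they cannot.

The *overtaking anomaly* $\mathcal O_n$ has two clients, two keys and $3n+2$ single-access transactions. It uses distinct non-initial values $f_1,g_1,\dots,f_n,g_n$.

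- Client $A$ writes $1$ to $k'$. Then, for $i=1,\dots,n$, it writes $f_i$ to $k$ and reads $g_i$ from $k$.
- Client $B$ writes $g_1,\dots,g_n$ to $k$. Then it reads $v_0$ from $k'$.

Thus $A$ is overwritten $n$ times by a client that has never seen it. To see that $\mathcal O_n\in\mathsf{CC}$, place each write of $g_i$ immediately after the write of $f_i$. Let $A$ see all earlier transactions, and let $B$ see only its own.

**Theorem 5.2.** For every $N\ge2$, there is an available store on $N$ replicas in which every group converges and which implements $\mathsf{CC}_{\neg\mathcal O_n}$ for $n=N^4+N^2+2$.

We use the gossip protocol with every replica a relay, and with the following stamps.

**Definition 5.3 (Fair Stamps).** A *letter* is a nonempty sequence of distinct replicas. Letters are ordered by length, shorter first, with ties broken lexicographically. A *stamp* is a sequence of letters of non-increasing length. Stamps are ordered lexicographically, and a proper prefix is smaller.

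Let $t$ be a new transaction at replica $p$, and let $\sigma$ be the greatest stamp in its view, or the empty stamp if the view is empty. Let $\alpha$ be the first letter of $\sigma$ that does not contain $p$, or the empty sequence if there is none. Form the letter $\beta=\alpha p$. Let $\pi$ be the prefix of $\sigma$ left after deleting all letters shorter than $\beta$. The stamp of $t$ is $\pi$ followed by $\beta$.

The new stamp exceeds $\sigma$, because it either extends $\sigma$ or has a longer letter at the first position where they differ. So stamps increase along each session. Stamps from different replicas end in different replicas. Hence all stamps are distinct, and Lemma 5.1 applies.

**Lemma 5.4 (Bounded Overtaking).** Order the transactions by their fair stamps. Suppose
$$z\le a_1<b_1<a_2<\dots<b_{n-1}<a_n,$$
where $z,a_1,\dots,a_n$ belong to one client and no $b_i$ has $z$ in its view. Then $n\le N^4+N^2+1$.

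The proof is in Appendix A.

*Proof of Theorem 5.2.* Suppose the run given by Lemma 5.1 exhibits $\mathcal O_n$. Let $z$ be the write to $k'$, and let $a_i$ and $b_i$ be the writes of $f_i$ and $g_i$ to $k$. The read of $k$ that follows $a_i$ sees $a_i$ and returns $g_i$. So it sees $b_i$, and $a_i<b_i$. For $i<n$, causality gives $b_i<a_{i+1}$. The final read by $B$ does not see $z$, so no $b_i$ does. This contradicts Lemma 5.4. ∎

Taking singleton quorums in Theorem 4.1, we find that $3n^3$ replicas suffice to force every causal behaviour with $n$ transactions. By Theorem 5.2, $\Omega(n^{1/4})$ replicas can be necessary.

## 6 Applications

### 6.1 Robustness and Invariants

Let $\mathcal B$ be any set of undesirable kv-stores. For example, it may consist of the non-serialisable behaviours of a transactional library, or of the behaviours that break an invariant.

**Corollary 6.1.** Suppose $\mathcal Q$ has infinitely many pairwise disjoint members. Some model with an available, $\mathcal Q$-convergent implementation is disjoint from $\mathcal B$ if and only if $\mathsf{CC}$ is disjoint from $\mathcal B$.

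*Proof.* By Theorem 3.5(1), $\mathsf{CC}$ is the least such model. ∎

A library that fails to be robust against $\mathsf{CC}$ therefore fails against all of these models.

### 6.2 Protocols That Only Push Updates

Protocols in the style of COPS send each update directly to the other replicas and do not forward it. They need not converge inside a partition. Our lower bound still applies to them, under assumptions close to those of [2].

Call an available store with finitely many replicas a *push store* if it satisfies two conditions. First, only transactions that write send messages. Second, whenever no message is in transit, a read of a key that has been written exactly once returns the written value.

**Proposition 6.2.** Theorem 4.1 holds, without its hypothesis on quorums, for push stores with at least $n^2+n$ replicas.

*Proof.* We use the same visits, without couriers. To carry out a visit $x$ at $q$, deliver all outstanding messages to $q$ that were sent in visits $y\prec x$. Then run the script, including line 1 in case (B). The past of each step of $x$ again lies in $x$ and in visits $y\prec x$. So Lemma 4.4 and §4.2 apply once we show that line 1 reads only the value $1$.

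Keep only the steps of the visits $y\prec x$ and the deliveries just made. These form an execution. Extend it by delivering all its remaining messages, before the time of the next step of $q$. These messages go to other replicas and cause no further sending. Now no message is in transit, and $q$ is in the same state as in the original execution. Any answers that $q$ can give in line 1 there, it can also give here. They are therefore all $1$. ∎

### 6.3 Other Resolution Policies

The proof of Theorem 4.1 fixes the order and views of the surviving copy without inspecting the results of its payloads. It needs last-writer-wins only for the auxiliary keys. The keys in $X$ may use any policy under which a read is determined by the visible accesses to that key, their order and their mutual visibility. The theorem thus also applies to stores that offer counters, sets or multi-valued registers alongside ordinary keys.

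## 7 Conclusions and Related Work

Among models of atomic, last-writer-wins transactions, causal consistency is the unique strongest one that an available store can provide when infinitely many disjoint groups must converge. When there is no such family of groups, it can be strengthened.

The theorem does not address models outside $\mathsf{RA}$, such as read committed, although none of them is a strengthening of $\mathsf{CC}$. We have not determined whether a strongest model exists in the second case of Theorem 3.5. The exact exponent for the number of replicas, between $1/4$ and $3$, also remains open.

**Related Work.** Mahajan et al. [11] prove the optimality of real-time causal consistency for always-available, one-way convergent systems. Attiya, Ellen and Morrison [2] prove that stores of multi-valued registers cannot improve on observable causal consistency, assuming invisible reads and messages driven by operations. Scheduling communication to reproduce a given execution comes from these works, and [2] uses writes to other objects to make concurrency observable. Neither result has to control which concurrent write wins.

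The arbitration-freedom theorem [3] covers a wide range of objects and decides availability for models given by visibility formulas. Our result concerns all projection-closed models of kv-stores. The models of §5 show that, at this generality, the answer depends on the convergence requirement.

Bailis et al. [4] classify individual isolation levels by availability. Almeida [1] identifies axioms that wait-free systems cannot combine. Hellerstein [8] characterises the specifications that can keep every permitted output available and consistent under partition. Perrin, Mostéfaoui and Jard [14] explain that causal memory and convergence cannot be provided together, so there is no strongest available criterion if convergence is optional. The Global Sequence Protocol [5] already uses a central server to give disconnected clients more than causal consistency. Theorem 3.5 identifies exactly which convergence requirements leave room for such an improvement.

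The argument of §4.2 is related to the ordering property of finite posets [12, 13]: for every poset with a chosen linear extension, there is a larger poset all of whose linear extensions contain a copy of that pair. Our construction is adaptive, preserves sessions and uses only $n$ copies.

## A Proof of Bounded Overtaking

Identify each transaction with its stamp. The *parent* $\mathrm{par}(t)$ is obtained by deleting the last letter of $t$. The stamps that extend a given stamp form an interval of the lexicographic order, beginning with that stamp. We call this the *interval property*. A transaction $t$ *crosses* a transaction $y$ if $\mathrm{par}(t)\le y<t$.

**Lemma A.1.**

1. Every nonempty proper prefix of $t$ is a transaction in $V(t)$.
2. Every letter of $t$ contains the replica of $t$.
3. If the last letter of $t$ contains replica $r$, then $V(t)\cup\{t\}$ contains a transaction of $r$ that properly extends $\mathrm{par}(t)$.
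4. At most $N^2$ transactions cross any given transaction.

*Proof.* We use $p,\sigma,\alpha,\beta,\pi$ as in Definition 5.3, so that $\mathrm{par}(t)=\pi$.

(1) Every proper prefix of $t$ is a prefix of $\sigma$. If $\sigma$ is nonempty, it belongs to $V(t)$. The claim follows by induction along the execution, using transitivity of views.

(2) The letter $\beta$ contains $p$. If $\alpha$ is empty, every letter of $\sigma$ contains $p$. Otherwise $\alpha$ is shorter than $\beta$ and is deleted. All letters of $\pi$ then precede $\alpha$, so they contain $p$.

(3) We use induction along the execution. If $r=p$, take $t$. Otherwise $r$ occurs in $\alpha$. Let $s$ be the prefix of $\sigma$ ending at the chosen occurrence of $\alpha$. Then $s\in V(t)$ by (1), and $s$ properly extends $\pi$. By induction, $V(s)\cup\{s\}\subseteq V(t)$ contains a transaction of $r$ that properly extends $\mathrm{par}(s)$, and hence properly extends $\pi$.

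(4) Let $s<t$ be transactions of the same replica that both cross $y$. Since $s\in V(t)$, we have $\pi\le y<s\le\sigma$. By the interval property, both $s$ and $\sigma$ properly extend $\pi$. The letter following $\pi$ in $s$ is no longer than the letter following $\pi$ in $\sigma$, which is shorter than $\beta$. Lengths do not increase within a stamp, so the last letter of $s$ is shorter than the last letter of $t$. Lengths lie between $1$ and $N$. Thus each of the $N$ replicas has at most $N$ transactions crossing $y$. ∎

*Proof of Lemma 5.4.* Let $A$ be the client of $z$. Call a transaction *informed* if it equals $z$ or has $z$ in its view. Every informed transaction is at least $z$. Every transaction of $A$ that is at least $z$ is informed. By Lemma A.1(1), every transaction extending an informed transaction is informed. No $b_i$ is informed.

Let $d_i$ be the shortest informed prefix of $a_i$. These prefixes are distinct. Indeed, if $d_i=d_j$ with $i<j$, then $b_i$ extends $d_i$ by the interval property, and so is informed.

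We now locate $d_i$. Its parent $y$ is either empty or uninformed, so $y\ne z$.

- If $y<z$, then $d_i=z$ or $d_i$ crosses $z$.
- If $y>z$, then $y$ is an uninformed transaction. Its last letter is a letter of $a_i$, so it contains $A$ by Lemma A.1(2). By Lemma A.1(3), some transaction $x$ of $A$ in $V(y)\cup\{y\}$ properly extends $\mathrm{par}(y)$. Since $y$ is uninformed, so is $x$, and therefore $x<z$. Thus $\mathrm{par}(y)<x<z<y$, and $y$ crosses $z$. Moreover, $d_i$ crosses its parent $y$.

Each $d_i$ therefore equals $z$, crosses $z$, or crosses a transaction that crosses $z$. By Lemma A.1(4), there are at most $1+N^2+N^4$ such transactions. ∎
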